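\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notns}[thm]{Notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\D}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}

\title[Flat free boundaries by two barriers]{Smoothness of Flat Free Boundaries for Non-Convex Alt-Phillips Problems by Two Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free Boundary Problems, Fully Nonlinear Equations, Maximum Principle}
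\subjclass[2020]{Primary: 35R35. Secondary: 35J60, 35J70.}

\begin{document}

\begin{abstract}
We give a short proof of Zahl's theorem that flat free boundaries of
\[
F(D^2u)=u^\gamma\chi_{\{u>0\}},\qquad \gamma\in(-1/3,1),
\]
are smooth when $F$ is smooth and uniformly elliptic, but not necessarily convex.

The only regularity theory we use is interior. Two explicit barriers and a first order ODE replace the Harnack inequality, the Liouville theorem and the Schauder estimates for the degenerate equation. Examples in an appendix show that bounds on higher derivatives of $F$ have to enter the statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We consider continuous viscosity solutions of the fully nonlinear Alt-Phillips problem
\begin{equation}\label{problem}
F(D^2u)=u^\gamma\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }B_1\subset\RR^n,
\end{equation}
where the right hand side is $0$ wherever $u=0$.

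For the Laplacian the problem goes back to Alt and Phillips \cite{AP}, and $\gamma=0$ is the obstacle problem. In that setting, De Silva and Savin \cite{DS} gave a viscosity proof that flat free boundaries are $C^{1,\sigma}$, and smoothness is proved in \cite{AKS,CT,RR}. Convex operators were treated by Lee \cite{Lee} and by Wu and Yu \cite{WY}. Convexity was recently removed by Zahl \cite{Z}. The purpose of this paper is to give a simpler proof of that result.

Our hypotheses on $F$ are the following.
\begin{enumerate}
\item[(H1)] $F$ is a $C^\infty$ function on the symmetric $n\times n$ matrices, and $F(0)=0$.
\item[(H2)] $\lambda I\le DF(M)\le\Lambda I$ for all $M$, where $0<\lambda\le\Lambda$.
\item[(H3)] If $\gamma<0$, then $\sup_M|M|^{j-1}|D^jF(M)|<\infty$ for each $j\ge2$.
\end{enumerate}
Set
\[
\kappa=\frac2{1-\gamma},\qquad F_r(M)=r^{2-\kappa}F(r^{\kappa-2}M).
\]
For $j\ge2$ and $R\ge1$ there are finite numbers $K_{j,R}$ such that
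\begin{equation}\label{K}
|D^jF_r(M)|\le K_{j,R}\qquad\text{for }0<r\le1,\quad R^{-1}\le|M|\le R.
\end{equation}
For $\gamma\ge0$ this follows from (H1), because $\kappa\ge2$. For $\gamma<0$ it follows from (H3). A constant is \emph{universal} if it depends only on $n,\gamma,\lambda,\Lambda$ and the numbers $K_{j,R}$.

For a unit vector $\nu$, let $h_\nu$ be the solution of
\begin{equation}\label{ode}
F(h_\nu''\,\nu\otimes\nu)=h_\nu^\gamma,\qquad h_\nu(0)=h_\nu'(0)=0,
\end{equation}
that is positive on $(0,\infty)$, extended by $0$ to $(-\infty,0]$. We call $u$ \emph{$\eps$-flat in $B_r(x_0)$ in the direction $\nu$} if
\begin{equation}\label{flat}
h_\nu\big((x-x_0)\cdot\nu-\eps r\big)\le u(x)\le h_\nu\big((x-x_0)\cdot\nu+\eps r\big)\qquad\text{in }B_r(x_0).
\end{equation}

\begin{thm}\label{main}
Let $\gamma\in(-1/3,1)$ and let $F$ satisfy {\rm(H1)--(H3)}. There is a universal $\eps_0>0$ with the following property. If a viscosity solution $u$ of \eqref{problem} is $\eps$-flat in $B_1$ in the direction $e_n$, with $\eps\le\eps_0$, then in $B_{1/2}$ the free boundary $\D\{u>0\}$ is the graph $x_n=g(x')$ of a $C^\infty$ function. Moreover, for every $k$ there is a universal $C_k$ such that
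\[
\|g\|_{C^k(B'_{1/2})}\le C_k\,\eps^{1/2}\le C_k.
\]
\end{thm}

\begin{rem}\label{compare}
This is \cite[Theorem 1.1]{Z}. The wording differs at two points, where the statement in \cite{Z} needs care.

(1) For $\gamma\ge0$ the hypotheses are identical. For $\gamma<0$, it is assumed in \cite{Z} that $F(tM)/t$ converges as $t\to\infty$, and that $|tD^2F(tM)|\le C$ for $|M|\le1$ and $t>t_0$. If $C$ and $t_0$ are independent of $M$, this implies (H3); in fact the choice $M=N/t$ shows that $F$ is then linear. If the bound is required only for $|M|=1$, or if $C$ may depend on $M$, then the free boundary need not be smooth, by Proposition \ref{examples}(a). Condition (H3) allows, for instance, every $F$ satisfying (H1) and (H2) that is $1$-homogeneous outside a ball. We do not need $F(tM)/t$ to converge.

(2) In \cite{Z} the constants $C_k$ are said to depend only on $n,\gamma,\lambda,\Lambda,k$. For each given $k$, Theorem \ref{main} yields $\|g\|_{C^k}\le1$ once $\eps$ is small in terms of $F$ and $k$. Bounds independent of $F$ for all $k$ simultaneously are impossible, even if $\eps$ depends on $F$, by Proposition \ref{examples}(b).
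\end{rem}

The proof in \cite{Z} starts with a Harnack inequality for a multivalued hodograph transform. It continues with a reflection argument, a Bernstein estimate, a Liouville theorem and a Schauder estimate for a degenerate model operator. These lead to an improvement of flatness, a second compactness argument for $C^{2,\sigma}$ regularity, and a Schauder estimate with variable coefficients. We keep only the improvement of flatness, and replace the other steps by two lemmas.

The first, Lemma \ref{layer}, controls a flat solution in a thin layer around the free boundary by its values on top of the layer. Thus interior convergence of flat solutions implies convergence up to the free boundary, and no Harnack inequality is needed there. The hodograph transform is applied only after it is known to be single valued.

The second, Lemma \ref{gain}, gains one derivative for a degenerate linear equation. The point is to allow a loss of $t^{-\eta}$, for every $\eta>0$, where $t$ is the distance to the boundary. With this loss, tangential derivatives are controlled by the maximum principle and the normal derivative by an integrating factor. The coefficients need not be continuous up to the boundary. The same lemma treats both the limit equation in the improvement of flatness and the bootstrap to $C^\infty$. Its barrier exists because
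\[
\alpha:=2\kappa-2=\frac{2(1+\gamma)}{1-\gamma}>1,
\]
and this is our only use of $\gamma>-1/3$.

Several ingredients come from earlier work. The overall plan, and the use of Savin's theorem \cite{S} in the interior, follow \cite{Z}, where a singular barrier also appears, in the proof of the Harnack inequality. Improvement of flatness by compactness is the method of De Silva \cite{D}. It was adapted to the Alt-Phillips problem in \cite{DS}, where boundedness already serves as the boundary condition of the linearized equation when $\alpha\ge1$. The hodograph method is due to Kinderlehrer and Nirenberg \cite{KN}. We use the version of Allen, Kriventsov and Shahgholian \cite{AKS}, who also carry interior information to the free boundary by a comparison, based in their case on the Kelvin transform. Treating tangential derivatives by barriers and normal derivatives by an ODE is a familiar device for uniformly degenerate equations; see Lin \cite{Lin} and the survey of Han and Xie \cite{HX}. The only regularity results we quote are Savin's theorem and the interior Schauder estimates \cite[Chapter 6]{GT}.

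Section \ref{sec:prelim} collects facts about $h_\nu$ and the interior estimate, and Section \ref{sec:hodo} computes the equation in hodograph variables. The two barriers are in Sections \ref{sec:layer} and \ref{sec:linear}. Flatness is improved in Section \ref{sec:improve}, and Section \ref{sec:higher} completes the proof. The appendix serves only to justify Remark \ref{compare}.

\begin{notns}\hfill
\begin{enumerate}
\item Points are written $x=(x',x_n)$. Balls in $\RR^{n-1}$ are $B'_r$, and $D'$ is the gradient in the first $n-1$ variables. Repeated indices are summed.
\item $\Omega_+=\{u>0\}$ and $\Gamma=B_1\cap\D\Omega_+$.
\item $w_\nu=h_\nu^{-1}(u)\ge0$. We write $h$ and $w$ when $\nu=e_n$.
\item $c,C$ are positive universal constants, and subscripts show further dependence. We write $f\sim g$ if $cf\le g\le Cf$.
\end{enumerate}
\end{notns}

\section{Preliminaries}\label{sec:prelim}

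If $u$ solves \eqref{problem} and $B_r(x_0)\subset B_1$, then $r^{-\kappa}u(x_0+rx)$ solves \eqref{problem} with $F_r$ in place of $F$. The profiles become $r^{-\kappa}h_\nu(rt)$, and $w_\nu$ becomes $w_\nu(x_0+rx)/r$. These rescalings, as well as rotations, preserve (H1), (H2) and \eqref{K}. Hence they do not change universal constants. Since
\[
r\D_rF_r(M)=(\kappa-2)\big(DF_r(M):M-F_r(M)\big),
\]
we also have
\begin{equation}\label{Fr}
|(r\D_r)^iD^jF_r(M)|\le C_{i,j,R}\qquad\text{for }i,j\ge0,\quad 0<r\le1,\quad R^{-1}\le|M|\le R.
\end{equation}

At the zeros of $u$ we use only the following consequence of \eqref{problem}:
\begin{equation}\label{fbc}
\text{if $u(x)=0$ and $\varphi\in C^2$ touches $u$ from below at $x$, then $D\varphi(x)=0$.}
\end{equation}
Indeed, $\varphi/2+K\varphi^2$ also touches $u$ from below at $x$, for every $K>0$. Thus $F(D^2\varphi/2+2KD\varphi\otimes D\varphi)\le0$ at $x$, which is false for large $K$ unless $D\varphi(x)=0$.

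\begin{prop}\label{hprop}
Problem \eqref{ode} has a unique solution that is positive on $(0,\infty)$. It satisfies
\begin{enumerate}
\item $h_\nu^{(j)}(t)\sim t^{\kappa-j}$ for $j=0,1,2$ and $t>0$;
\item $|h_\nu^{(j)}(t)|\le C_jt^{\kappa-j}$ for $j\ge0$ and $0<t\le2$;
\item $|(h_{\tilde\nu}^{-1}\circ h_\nu)'-1|\le C|\tilde\nu-\nu|$ on $(0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $f_\nu(s)$ by $F(f_\nu(s)\,\nu\otimes\nu)=s^\gamma$. By (H2), $f_\nu(s)\sim s^\gamma$ and $|f_\nu/f_{\tilde\nu}-1|\le C|\tilde\nu-\nu|$. The equation reads $h_\nu''=f_\nu(h_\nu)$. For positive solutions it is equivalent to $h_\nu'=p_\nu(h_\nu)$, where
\[
p_\nu(s)=\Big(2\int_0^sf_\nu\Big)^{1/2}\sim s^{(1+\gamma)/2}.
\]
Hence $h_\nu^{-1}(s)=\int_0^s1/p_\nu$. This gives existence, uniqueness and (1). The derivative in (3) is $(p_\nu/p_{\tilde\nu})\circ h_\nu$, which gives (3). By scaling it suffices to prove (2) at $t=2$. There it follows by differentiating $h_\nu''=f_\nu(h_\nu)$, since \eqref{K} bounds the derivatives of $f_\nu$ on compact subsets of $(0,\infty)$.
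\end{proof}

Flatness in $B_1$ in the direction $e_n$ means $(x_n-\eps)^+\le w\le(x_n+\eps)^+$. In particular,
\begin{equation}\label{flatw}
w\ge x_n-\eps\quad\text{in }B_1,\qquad |w-x_n|\le\eps\quad\text{in }\Omega_+\cup\Gamma.
\end{equation}
By (3), $\eps$-flatness in a direction $\nu$, with $\eps\le1$, implies $C(\eps+|\tilde\nu-\nu|)$-flatness in the direction $\tilde\nu$.

We need the following case of Savin's small perturbation theorem.

\begin{thm}[\cite{S}]\label{savin}
Let $G(M,z,x)$ be uniformly elliptic in $M$ with constants $\lambda,\Lambda$. Suppose that $G(0,0,x)=0$, and that $\|G\|_{C^2}\le K$ on $\{|M|+|z|\le\delta,\ x\in B_1\}$. There are $c,C>0$, depending only on $n,\lambda,\Lambda,K,\delta$, such that every viscosity solution of $G(D^2z,z,x)=0$ in $B_1$ with $|z|\le c$ satisfies $\|z\|_{C^{2,1/2}(B_{1/2})}\le C$.
\end{thm}

\begin{cor}\label{interior}
Let $E\subset B_1\cap\{x_n>0\}$ be compact. Let $u$ solve the equation in $\Omega_+$ and be $\eps$-flat in $B_1$ in the direction $e_n$, with $\eps\le c_E$. Then $w$ is smooth near $E$, and
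\[
|D^j(w-x_n)|\le C_{j,E}\,\eps\qquad\text{on $E$, for all }j\ge0.
\]
\end{cor}

\begin{proof}
Let $U=h(x_n)$. In a fixed neighborhood of $E$, both $u$ and $U$ are bounded away from $0$, and $z=u-U$ satisfies $|z|\le C\eps$ and
\[
F(D^2z+D^2U)-(z+U)^\gamma=0.
\]
Theorem \ref{savin}, applied in small balls, bounds $z$ in $C^{2,1/2}$. Schauder estimates then bound it in every $C^j$. Subtracting the equations for $u$ and $U$, we see that $z$ solves a homogeneous linear uniformly elliptic equation whose coefficients are bounded in every $C^j$. Hence $|D^jz|\le C_{j,E}\,\eps$. Finally, $w-x_n=h^{-1}(U+z)-h^{-1}(U)$.
\end{proof}

\section{Hodograph Transform}\label{sec:hodo}

Let $Q=B'_R\times(0,T)$, with $R\le1$ and $T\le1/2$. We write its points as $y=(y',t)$. A \emph{smaller cylinder} is a set $B'_{R'}\times(0,T')$ with $R'<R$ and $T'<T$.

\begin{defn}
The class $\BB=\BB(Q)$ consists of all $z\in C^\infty(Q)$ such that
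\[
|D^jz|\le C_{j,\eta,Q'}\,t^{-j-\eta}\quad\text{in }Q'
\]
for every $j\ge0$, every $\eta>0$ and every smaller cylinder $Q'$.
\end{defn}

The class $\BB$ is closed under products and under $z\mapsto tDz$. Every statement about $\BB$ below is quantitative: the constants in the conclusion depend only on those in the hypotheses. If $Dz\in\BB$, then integration along vertical and horizontal segments shows that $z\in C^{0,1-\eta}(\overline{Q'})$ for every $\eta\in(0,1)$ and every smaller cylinder $Q'$.

\begin{defn}
Let $\beta=(\alpha-1)/3>0$. An operator $L=t^2a^{ij}\D_{ij}+tb^i\D_i$ in $Q$ is \emph{admissible} if
\begin{enumerate}
\item[(L1)] $(a^{ij})\ge cI$, $a^{nn}=1$, and $|D^ka|+|D^kb|\le C_kt^{-k}$ for all $k\ge0$;
\item[(L2)] $|b^n-t\omega'/\omega|\le\beta$ for some smooth function $\omega(t)\sim t^\alpha$ on $(0,1]$;
\item[(L3)] $D'a,\,D'b\in\BB$.
\end{enumerate}
\end{defn}

Where $w$ is positive and smooth, the equation for $u=h(w)$ reads
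\begin{equation}\label{weq}
F\big(h''(w)\,Dw\otimes Dw+h'(w)D^2w\big)=F\big(h''(w)\,e_n\otimes e_n\big).
\end{equation}
The hodograph transform $v$ is defined by
\begin{equation}\label{hodo}
w(y',v(y))=t.
\end{equation}
Below, $\D^\mu$ denotes a derivative in $y'$ only.

\begin{lem}\label{hodolem}
There is a universal $\delta_0>0$ with the following property. Let $v\in C^\infty(Q)$ satisfy \eqref{hodo} and
\begin{equation}\label{vbounds}
|Dv-e_n|+t|D^2v|\le\delta_0,\qquad|D^jv|\le C_jt^{1-j}\quad(j\ge1),\qquad DD'v\in\BB.
\end{equation}
Then there is an admissible $L$ such that, for every $m\ge1$,
\[
D\D^\mu v\in\BB\ \text{ for all }1\le|\mu|\le m\quad\Longrightarrow\quad L\D^\mu v\in t\BB\ \text{ for all }|\mu|=m+1.
\]
\end{lem}

\begin{proof}
Let $A(p)$ be the inverse of the matrix with rows $e_1,\dots,e_{n-1},p$. The Jacobian matrix of $x\mapsto(x',w(x))$ is $A=A(Dv)$, so $Dw=A^Te_n$. Differentiating $v(x',w(x))=x_n$ twice gives $A^TD^2v\,A+v_nD^2w=0$. Put $\ell(t)=h'/(th'')\sim1$. Then \eqref{weq} becomes
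\begin{equation}\label{veq}
\Phi(t,Dv,tD^2v)=0,
\end{equation}
where
\[
\Phi(t,p,N)=\frac1{h''}\Big[F(h''e_n\otimes e_n)-F\Big(h''A(p)^T\Big(e_n\otimes e_n-\frac{\ell}{p_n}N\Big)A(p)\Big)\Big].
\]
We have $F(h''M)/h''=F_t(\varrho M)/\varrho$ with $\varrho=t^{2-\kappa}h''\sim1$. So by \eqref{Fr} and Proposition \ref{hprop}, every derivative $(t\D_t)^iD^j_{p,N}\Phi$ is universally bounded for $(p,N)$ in a universal neighborhood of $(e_n,0)$. There the matrix $\Phi_N=(\ell/p_n)A\,DF\,A^T$ is uniformly positive definite. Define $L$ by
\[
a^{ij}=\Phi_{N_{ij}}/\Phi_{N_{nn}},\qquad b^i=\Phi_{p_i}/\Phi_{N_{nn}},\qquad\text{evaluated at }(t,Dv,tD^2v).
\]
Properties (L1) and (L3) follow from \eqref{vbounds} and the chain rule. When $p=p_ne_n$ we have $A^Te_n=e_n/p_n$. Therefore, at $(p,N)=(e_n,0)$,
\[
\frac{\Phi_{p_n}}{\Phi_{N_{nn}}}=\frac2\ell=\frac{t\omega'}{\omega},\qquad\text{where }\omega=(h')^2\sim t^\alpha.
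\]
This gives (L2) if $\delta_0$ is small.

Now apply $\D^\mu$, with $|\mu|=m+1$, to \eqref{veq}, and divide by $\Phi_{N_{nn}}$. The terms of top order are $t^{-1}L\D^\mu v$. Every other term is a derivative of $\Phi$ in $(p,N)$, divided by $\Phi_{N_{nn}}$, times a product of components of $D\D^{\mu'}v$ and $tD^2\D^{\mu'}v$ with $1\le|\mu'|\le m$. All these factors belong to $\BB$.
\end{proof}

\section{A Barrier at the Free Boundary}\label{sec:layer}

This section proves the estimate that takes the place of a Harnack inequality.

\begin{lem}\label{layer}
Let $0<r\le1/4$, and let the solution $u$ be $\eps$-flat in $B_1$ in the direction $e_n$, with $\eps\le cr^2$. Set $\phi=(w-x_n)/\eps$. If $x\in\Omega_+\cup\Gamma$, $|x'|\le1/2$ and $x_n<r^2$, then
\[
m^--Cr\le\phi(x)\le m^++Cr,
\]
where $m^-$ and $m^+$ are the minimum and maximum of $\phi$ on $\overline{B'_r(x')}\times\{r^2\}$.
\end{lem}

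\begin{proof}
In the thin cylinder $Z=B'_r(x')\times(-r^2,r^2)$, which contains $x$, consider
\[
\psi^\pm(y)=y_n+\eps m^\pm\pm\eps\Big(\frac{2|y'-x'|^2}{r^2}+K\,\frac{r^2-y_n}r\Big),
\]
where $K$ is a large universal constant. By \eqref{flatw} we have $|m^\pm|\le1$ and $w\le2r^2$ in $\overline Z$, and the bottom of $Z$ does not meet $\Omega_+\cup\Gamma$. Checking the top, the side and the bottom in turn, we get
\begin{equation}\label{bdry}
w\le\psi^+\quad\text{on }\D Z\cap\Omega_+,\qquad w\ge\psi^-\quad\text{on }\D Z.
\end{equation}
It suffices to prove that $w\le\psi^+$ in $Z\cap\Omega_+$ and $w\ge\psi^-$ in $Z$. By continuity both inequalities then hold at $x$, and give the lemma with $C=2K$.

\emph{Step 1: differential inequalities.} Let $\tau=K\eps/r$, and suppose that $\tau\le1/2$. For $y\in Z$ and $0<t\le2r^2$, Proposition \ref{hprop}(1) gives
\[
M^\pm:=h''(t)\,D\psi^\pm\otimes D\psi^\pm+h'(t)D^2\psi^\pm=h''(t)\big[(1\mp\tau)^2e_n\otimes e_n+E^\pm\big],
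\]
where $|E^\pm|\le C\eps/r=C\tau/K$ and $C$ is independent of $K$. Recall that $h^\gamma=F(h''e_n\otimes e_n)$. By (H2), if $K$ is large,
\begin{equation}\label{strict}
\begin{aligned}
F(PM^+)-h(t)^\gamma&\le h''(t)\,\tau\,(-\lambda+C/K)<0&&\text{for }0<P\le1,\\
F(PM^-)-h(t)^\gamma&\ge Ph''(t)\,\tau\,(\lambda-C/K)>0&&\text{for }P\ge1.
\end{aligned}
\end{equation}
We fix such a $K$, and then choose $c<1$ so small that $\tau\le1/2$.

\emph{Step 2: a perturbed profile.} To rule out contact at the free boundary, we add a small constant $\delta\ne0$ to the slope of $h$ at each level. On the interval $\{t\in[0,1]:h'(t)+\delta>0\}$, define $G$ by
\[
G'=\frac{h'}{h'+\delta},\qquad G(1)=1,
\]
and let $H=h\circ G^{-1}$. Thus $u=H(G(w))$ wherever $G(w)$ is defined. For $t>0$ put $P=1/G'(t)=1+\delta/h'(t)$. Then
\[
H'(G(t))=h'(t)+\delta=Ph'(t),\qquad H''(G(t))=Ph''(t).
\]
Consequently, for any constant $s$,
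\begin{equation}\label{hess}
D^2\big[H(\psi^\pm+s)\big]=PM^\pm\qquad\text{at points where }\psi^\pm+s=G(t),\ t>0.
\end{equation}

\emph{Step 3: the upper bound.} Suppose that $w>\psi^+$ somewhere in $Z\cap\Omega_+$. Take $\delta<0$. Then $G$ is defined on an interval $(t_\delta,1]$ with $t_\delta>0$, and $G(t)\le t$. Since $h'+\delta$ has a simple zero at $t_\delta$, we have $G(t)\to-\infty$ as $t\downarrow t_\delta$. Also $G(t)\to t$ as $\delta\to0$, for each $t\in(0,1]$. By \eqref{bdry}, for small $|\delta|$ the function $G(w)-\psi^+$ attains a positive maximum $s$ over $\overline Z\cap\{w>t_\delta\}$, at a point $y\in Z\cap\Omega_+$. There $H(\psi^++s)$ touches $u$ from above. By \eqref{hess} with $t=w(y)$, we get $F(PM^+)\ge h(t)^\gamma$ with $0<P<1$. This contradicts \eqref{strict}.

\emph{Step 4: the lower bound.} Suppose that $w<\psi^-$ somewhere in $Z$. Take $\delta>0$. Then $G$ is defined on $[0,1]$, $G(t)\ge t$, and $G(t)\to t$ as $\delta\to0$. By \eqref{bdry}, for small $\delta$ the function $G(w)-\psi^-$ attains a negative minimum $s$ over $\overline Z$, at a point $y\in Z$. If $u(y)>0$, then $H(\psi^-+s)$ touches $u$ from below at $y$. This contradicts \eqref{strict} and \eqref{hess}, now with $P>1$. If $u(y)=0$, we use $h'\ge\delta G'$ to obtain
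\[
u=h(w)\ge\delta\big(G(w)-G(0)\big)\ge\delta\big(\psi^--\psi^-(y)\big)\qquad\text{in }Z.
\]
Since $D\psi^-\ne0$, this contradicts \eqref{fbc}.
\end{proof}

\section{Analysis of the Linear Equation}\label{sec:linear}

The next lemma contains all the boundary regularity we need for linear equations.

\begin{lem}\label{gain}
Let $L$ be admissible. If $z\in\BB$ and $Lz\in t\BB$, then $Dz\in\BB$.
\end{lem}

\begin{proof}
For $y$ in a smaller cylinder $Q'$, let $B\subset Q$ be the ball of radius $c_{Q'}t\le t/2$ about $y$. When $B$ is rescaled to unit size, $L$ becomes uniformly elliptic with coefficients bounded in every $C^j$. The interior Schauder estimates give
\begin{equation}\label{schauder}
t^j|D^jf(y)|\le C_{j,Q'}\Big(\osc_Bf+\sum_{i\le j}t^i\sup_B|D^iLf|\Big),\qquad j\ge1,
\end{equation}
for smooth $f$. Fix $0<\eta<\min\{\beta,1\}$. In the rest of the proof, constants may depend on $\eta$ and $Q'$.

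\emph{Step 1: tangential derivatives.} The barrier is
\[
\Psi(t)=\int_t^1\frac{s^{\alpha-1-\eta}}{\omega(s)}\,ds\sim t^{-\eta}\qquad(0<t\le1/2).
\]
Since $\alpha-1=3\beta$, (L2) gives
\[
L\Psi=t\Psi'\Big(\alpha-1-\eta+b^n-\frac{t\omega'}\omega\Big)\le\beta\,t\Psi'\le-ct^{-\eta}.
\]
Let $\zeta$ be smooth, with compact support in $B'_R\times[0,T)$, and equal to $1$ on $Q'$. For a tangential unit vector $e$ and small $s>0$, write $\Delta_sf=(f(\cdot+se)-f)/s$, and let $W=\Delta_sz$. Then
\begin{equation}\label{LW}
LW=\Delta_s(Lz)-(\Delta_sa^{ij})\,t^2z_{ij}(\cdot+se)-(\Delta_sb^i)\,tz_i(\cdot+se).
\end{equation}
By the hypotheses and (L3), on the support of $\zeta$ we have
\[
|LW|\le Ct^{-\eta},\qquad t|W|+t^2|DW|\le Ct^{-\eta},
\]
uniformly in $s$. As $|L\zeta|\le Ct$, it follows that
\[
|L(\zeta W)|=|\zeta LW+WL\zeta+2t^2a^{ij}\zeta_iW_j|\le Ct^{-\eta}.
\]
Hence $L(C_1\Psi\pm\zeta W)<0$ for a constant $C_1$ independent of $s$. The functions $C_1\Psi\pm\zeta W$ are nonnegative outside the support of $\zeta$. For fixed $s$ they tend uniformly to $+\infty$ as $t\to0$, because $|\zeta W|\le Cs^{-1}t^{-\eta/2}$. They have no interior minimum, so they are nonnegative. Letting $s\to0$ gives $|\D_ez|\le Ct^{-\eta}$ in $Q'$. The same limit in \eqref{LW} gives $L\D_ez\in\BB$. Since $\eta$ and $Q'$ are arbitrary, \eqref{schauder} yields $D'z\in\BB$.

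\emph{Step 2: the normal derivative.} Write the equation as
\begin{equation}\label{normal}
tz_{nn}+b^nz_n=f,\qquad f:=t^{-1}Lz-\sum_{(i,j)\ne(n,n)}ta^{ij}z_{ij}-\sum_{i<n}b^iz_i.
\end{equation}
By Step 1, $f\in\BB$. Fix $y'$, and let $J(t)>0$ solve $tJ'=b^nJ$, so that $(Jz_n)'=Jf/t$. By (L2),
\[
\frac{J(s)}{J(t)}\le\frac{\omega(s)}{\omega(t)}\Big(\frac ts\Big)^\beta\le C\Big(\frac st\Big)^{1+2\beta}\qquad\text{for }s<t.
\]
In particular $Jz_n\to0$ as $t\to0$, since $|z_n|\le Ct^{-1-\eta}$. Therefore
\begin{equation}\label{zn}
|z_n(y',t)|\le C\int_0^t\Big(\frac st\Big)^{1+2\beta}|f(y',s)|\,\frac{ds}s.
\end{equation}
The right hand side is at most $Ct^{-\eta}$. Thus $|Dz|\le Ct^{-\eta}$ on every smaller cylinder, and so $\osc_Bz\le Ct^{1-\eta}$. Now \eqref{schauder} gives $Dz\in\BB$.
\end{proof}

\begin{cor}\label{expansion}
Let $L$ be admissible in $Q=B'_{1/2}\times(0,1/2)$, with coefficients depending only on $t$. Let $z\in C^\infty(Q)$ satisfy $Lz=0$ and $|z|\le1$. Then $z$ and $D'z$ extend continuously to $B'_{1/2}\times\{0\}$, and $|D'z(0)|\le C$. If $z(0)=0$ and $D'z(0)=0$, then
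\[
|z(y)|\le C_\eta|y|^{2-\eta}\qquad\text{for }|y|\le1/4,\quad\eta\in(0,1).
\]
\end{cor}

\begin{proof}
By \eqref{schauder} we have $z\in\BB$, so $Dz\in\BB$ by Lemma \ref{gain}. Since $LD'z=0$, the lemma also gives $DD'z\in\BB$. Hence $z$ and $D'z$ are $C^{0,1-\eta}$ up to $t=0$, with estimates. If $D'z(0)=0$, then $|D'z|\le C_\eta|y|^{1-\eta}$. It follows that $|f(0,t)|\le C_\eta t^{1-\eta}$ in \eqref{normal}, and \eqref{zn} gives $|z_n(0,t)|\le C_\eta t^{1-\eta}$. Integrate from $0$ to $(0,t)$, and from there to $(y',t)$.
\end{proof}

\section{Improvement of Flatness}\label{sec:improve}

\begin{lem}\label{improve}
There is a universal $C_0$ such that for each $\sigma\in[1/2,1)$ there are universal $\rho_\sigma\in(0,1/4]$ and $\eps_\sigma>0$ with the following property. Let the solution $u$ be $\eps$-flat in $B_1$ in a direction $\nu$, with $\eps\le\eps_\sigma$ and $0\in\Gamma$. Then $u$ is $\rho_\sigma^\sigma\eps$-flat in $B_{\rho_\sigma}$ in a direction $\tilde\nu$ with $|\tilde\nu-\nu|\le C_0\eps$.
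\end{lem}

\begin{proof}
We may take $\nu=e_n$. The constants $C_0$ and $\rho=\rho_\sigma$ are determined below by Corollary \ref{expansion} and Proposition \ref{hprop} alone. Suppose that the conclusion fails for solutions $u_k$ with flatness $\eps_k\to0$, and operators $F_k$ obeying the same universal bounds. Let $h_k$ be the profile of $F_k$ in the direction $e_n$, and set
\[
w_k=h_k^{-1}(u_k),\qquad\phi_k=\frac{w_k-x_n}{\eps_k},\qquad\Sigma_k=B_1\cap\overline{\{u_k>0\}}.
\]
Then $|\phi_k|\le1$ on $\Sigma_k$, and $\phi_k(0)=0$.

\emph{Step 1: interior convergence.} Write $t=x_n$. By Corollary \ref{interior}, Proposition \ref{hprop} and \eqref{Fr}, along a subsequence
\[
\phi_k\to\phi,\qquad h_k\to h_*,\qquad DF_k\big(h_k''(t)\,e_n\otimes e_n\big)\to\big(A^{ij}(t)\big),
\]
with all derivatives, locally uniformly in $B_1\cap\{t>0\}$. Insert $w_k=x_n+\eps_k\phi_k$ in \eqref{weq}, divide the difference of the two sides by $\eps_k$, and pass to the limit. We obtain
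\begin{equation}\label{limit}
h_*'A^{ij}\phi_{ij}+2h_*''A^{nj}\phi_j=0.
\end{equation}
After multiplication by $t^2/(h_*'A^{nn})$ this is an admissible equation, with $\omega=(h_*')^2$ and $b^n=t\omega'/\omega$. Its coefficients depend only on $t$. By Corollary \ref{expansion}, $\phi$ is continuous up to $B'_{1/2}\times\{0\}$, and $q=D'\phi(0)$ satisfies $|q|\le C_0$.

\emph{Step 2: convergence up to the free boundary.} We claim that
\begin{equation}\label{conv}
x^k\in\Sigma_k,\quad x^k\to x\in\overline{B_{1/4}}\qquad\Longrightarrow\qquad\phi_k(x^k)\to\phi(x).
\end{equation}
Here $x_n\ge0$ by flatness, and the case $x_n>0$ is Step 1. If $x_n=0$, then for each small $r$, Lemma \ref{layer} and Step 1 give
\[
\limsup_{k\to\infty}|\phi_k(x^k)-\phi(x)|\le\max_{|y'-x'|\le r}|\phi(y',r^2)-\phi(x)|+Cr.
\]
Letting $r\to0$ proves \eqref{conv}. In particular $\phi(0)=0$.

\emph{Step 3: the new direction.} Let $\nu_k$ be the unit vector in the direction of $(\eps_kq,1)$, so that $|\nu_k-e_n|\le C_0\eps_k$. Let $\tilde h_k$ be the profile of $F_k$ in the direction $\nu_k$. By Proposition \ref{hprop}(3),
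\[
\tilde h_k^{-1}(h_k(t))=t+\eps_k\theta_k(t),\qquad\theta_k(0)=0,\qquad|\theta_k'|\le C,
\]
and we may assume that $\theta_k\to\theta$ uniformly on $[0,2]$. On $\Sigma_k$ we have
\begin{equation}\label{newdir}
\frac{\tilde h_k^{-1}(u_k)-x\cdot\nu_k}{\eps_k}=\phi_k+\theta_k(w_k)-q\cdot x'+O(\eps_k).
\end{equation}
The half-space solutions $\tilde h_k(x\cdot\nu_k)$ are $C\eps_k$-flat in the direction $e_n$. So the derivations of \eqref{limit} and \eqref{newdir} apply to them in place of $u_k$. For them the left hand side of \eqref{newdir} vanishes, and therefore $q\cdot x'-\theta(x_n)$ solves \eqref{limit}. Thus
\[
z=\phi+\theta(x_n)-q\cdot x'
\]
solves \eqref{limit}, with $|z|\le C$, $z(0)=0$ and $D'z(0)=0$. Corollary \ref{expansion} with $\eta=(1-\sigma)/2$ gives
\[
|z|\le C_\sigma\rho^{1+\sigma+\eta}\le\tfrac12\rho^{1+\sigma}\qquad\text{in }\overline{B_\rho}\cap\{x_n\ge0\},
\]
once $\rho$ is fixed small enough. By \eqref{conv} and \eqref{newdir}, for large $k$,
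\[
|\tilde h_k^{-1}(u_k)-x\cdot\nu_k|\le\eps_k\rho^{1+\sigma}\qquad\text{on }\Sigma_k\cap B_\rho.
\]
In particular the connected set $B_\rho\cap\{x\cdot\nu_k>\eps_k\rho^{1+\sigma}\}$ contains no free boundary point. It contains $\rho e_n/2$, where $u_k>0$, so it lies in $\Sigma_k$. Hence $u_k$ is $\rho^\sigma\eps_k$-flat in $B_\rho$ in the direction $\nu_k$, a contradiction.
\end{proof}

\begin{cor}\label{allscales}
Let $u$ be as in Theorem \ref{main}, with $\eps_0$ small. Let $x_0\in\Gamma\cap B_{7/8}$ and $0<r\le1/8$. Then
\begin{enumerate}
\item $u$ is $C\eps$-flat in $B_r(x_0)$ in the direction $e_n$;
\item for each $\sigma\in[1/2,1)$, $u$ is $C_\sigma r^\sigma$-flat in $B_r(x_0)$ in some direction $\nu$ with $|\nu-e_n|\le C\eps$.
\end{enumerate}
\end{cor}

\begin{proof}
The solution is $16\eps$-flat in $B_{1/8}(x_0)$. Rescale, and iterate Lemma \ref{improve} with exponent $1/2$. The flatness is at least halved at each step, so all the directions stay within $C\eps$ of $e_n$. Passing to intermediate radii costs a constant factor, and changing the direction back to $e_n$ gives (1). For (2), the flatness falls below $\eps_\sigma$ after at most $C_\sigma$ steps. From then on we iterate with exponent $\sigma$.
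\end{proof}

\section{Higher Boundary Regularity}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{flat}, each vertical line over $B'_{3/4}$ meets $\Gamma$, and only in $\{|x_n|\le\eps\}$. It does so exactly once: if two such points were at distance $s>0$, Corollary \ref{allscales}(1) with $r=2s$ would give $s\le C\eps s$. So over $B'_{3/4}$ we have $\Omega_+=\{x_n>g(x')\}$, where $|g|\le\eps$. The function $g$ is continuous because its graph is closed.

Let $x_0=(x',g(x'))$ and $x=x_0+se_n$, with $0<s<1/16$. We apply Corollary \ref{interior} in the ball $B_{2s}(x_0)$, rescaled to unit size, with $E=\overline{B_{1/4}(e_n/2)}$. By Corollary \ref{allscales}(1), $w$ is smooth near $x$, and at $x$
\begin{equation}\label{wbounds}
|w-s|\le C\eps s,\qquad|Dw-e_n|\le C\eps,\qquad|D^jw|\le C_j\eps s^{1-j}\quad(j\ge2).
\end{equation}
In the same way, after a rotation, Corollary \ref{allscales}(2) gives $|D^j(Dw_\nu-\nu)|\le C_{j,\sigma}s^{\sigma-j}$ at $x$, for $j\ge0$ and $s\le c_\sigma$. The quotient $D'u/u_n$ equals both $D'w/\D_nw$ and $D'w_\nu/\D_nw_\nu$. Hence
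\begin{equation}\label{quotient}
\big|D^j(D'u/u_n)(x)\big|\le C_{j,\sigma}s^{\sigma-j}\qquad\text{for }j\ge1,\quad\sigma\in[1/2,1).
\end{equation}
For $s>c_\sigma$ this bound follows from \eqref{wbounds}.

By \eqref{wbounds} and the implicit function theorem, \eqref{hodo} defines a smooth function $v$ in $Q=B'_{3/4}\times(0,1/20)$, with $v(y',t)-g(y')\sim t$. Moreover,
\[
v_n=1/\D_nw,\qquad D'v=-D'u/u_n,
\]
where the right hand sides are evaluated at $(y',v(y))$. By the chain rule, \eqref{wbounds} gives the first two conditions in \eqref{vbounds} when $\eps_0$ is small. Since $\sigma<1$ is arbitrary, \eqref{quotient} gives the third.

We claim that $D\D^\mu v\in\BB$ for all $|\mu|\ge1$. We have just proved this for $|\mu|=1$. Suppose that it holds up to order $m$, and let $|\mu|=m+1$. Then $\D^\mu v\in\BB$ by the induction hypothesis, and $L\D^\mu v\in t\BB$ by Lemma \ref{hodolem}. Lemma \ref{gain} gives $D\D^\mu v\in\BB$, and the claim follows.

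In particular $|\D_t\D^\mu v|\le C_\mu t^{-1/2}$ in $B'_{5/8}\times(0,1/40]$. So $\D^\mu v(\cdot,t)$ is universally bounded in $B'_{5/8}$, and converges uniformly there as $t\to0$. Since $v(\cdot,t)\to g$, the function $g$ is smooth and $\|g\|_{C^k(B'_{5/8})}\le C_k$ for every $k$. Interpolating between $|g|\le\eps$ and the bound in $C^{2k}$ gives $\|g\|_{C^k(B'_{1/2})}\le C_k\eps^{1/2}$.
\end{proof}

\appendix

\section{The Role of Higher Derivatives of $F$}

The following examples justify Remark \ref{compare}. They are not used in the proof of Theorem \ref{main}.

\begin{prop}\label{examples}
Let $n=2$. In each case below there is an operator $F$ satisfying {\rm(H1)} and {\rm(H2)}, with $\lambda=1/2$ and $\Lambda=2$, and there are solutions $u_j$, $j\ge2$, of \eqref{problem} that are $\eps_j$-flat in $B_1$ in directions $\nu_j$, with $\eps_j\to0$, such that the following holds.
\begin{enumerate}
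\item[(a)] Let $-1/3<\gamma<0$. Then $F=\tr$ near $0$, $|M||D^2F(M)|$ is bounded, and $F(tM)/t$ converges as $t\to\infty$ for every $M$. The free boundary of $u_j$ passes through $0$ and is not $C^\infty$ there.
\item[(b)] Let $\gamma=0$, and let $(A_k)$ be any prescribed sequence of numbers. Then the free boundary of $u_j$ passes through $0$, and is the graph in the direction $\nu_j$ of a function $g_j$ with $\|g_j\|_{C^{j+5}(B'_{1/2})}>A_{j+5}$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose the solutions first and then fit $F$ to them. Here $h=c\,(t^+)^\kappa$ is the profile of the Laplacian. If $u=h(w)$ for a real valued function $w$, then in $\{w>0\}$
\[
D^2u=u^\gamma N,\qquad N=Dw\otimes Dw+\frac w{\kappa-1}D^2w.
\]
For a matrix $M$ with eigenvalues $\lambda_1>\lambda_2$, let $\theta(M)\in(-\pi/2,\pi/2]$ be the angle of the first eigenline. The cones
\[
\mathcal C_j=\{|\lambda_2|<\lambda_1/2,\ |\theta-2^{-j}|<2^{-j-2}\}
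\]
are disjoint. We shall perturb the trace inside each of them.

\emph{The solutions.} Fix $j\ge2$, and let $\nu=\nu_j$ be the unit vector of angle $2^{-j}$. Let $R\ge2^j$ be large, let $(r,\theta)$ be polar coordinates about $-R\nu$, and let $S=\{|r-R|\le4,\ |\theta|\le1\}\supset B_1$. For small $\delta>0$ put
\[
w(x)=w^0\big(x-p(x)\nu\big),\qquad u_j=h(w).
\]
In case (a) we take
\[
w^0=r-R,\qquad p=\delta|x|^{2j+5},\qquad X(M)=\big((h'')^{-1}(\lambda_1(M)),\,\theta(M)\big).
\]
In case (b), let $U=\frac14(r^2-R^2)-\frac12R^2\log(r/R)$, so that $\Delta U=1$. We take
\[
w^0=\operatorname{sgn}(r-R)\sqrt{2U},\qquad p=\delta^{j+4}\sin(x\cdot\nu^\perp/\delta),\qquad X(M)=\big(R\lambda_2(M),\,\theta(M)\big).
\]
In both cases $w^0$ is smooth near $S$, and $w\to w^0$ in $C^{j+3}(S)$ as $\delta\to0$. The function $w$ vanishes at the origin and is smooth elsewhere. For small $\delta$ we have $w=x\cdot\nu+O(1/R)$ and $N=\nu\otimes\nu+O(1/R)$ in $B_1$.

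\emph{The operator.} In $\{w>0\}$ we have $X(D^2u_j)=Y$, where
\[
Y=\big(w\,\lambda_1(N)^{1/(\kappa-2)},\,\theta(N)\big)\ \text{ in case (a)},\qquad Y=X(N)\ \text{ in case (b)}.
\]
These formulas define $Y$ on all of $S$. For $p=0$ they give $(r-R,\theta)$ and $(R(r^2-R^2)/(2r^2),\theta)$, respectively. So for small $\delta$, $Y$ is a $C^{j+1}$ diffeomorphism whose image contains $\Pi=[-3,3]\times[-1/2,1/2]$. Define
\[
e=\Big(\frac1{\tr N}-1\Big)\circ Y^{-1}\qquad\text{on }\Pi.
\]
For $p=0$ we have $\|e\|_{C^j}=O(1/R)$ in case (a), and $e=0$ in case (b). Thus $\|e\|_{C^j}$ can be made as small as we wish. In case (a) we take $R$ large and then $\delta$ small. In case (b) we fix a large $R$ and take $\delta$ small.

Let $\zeta_1$ be a smooth cutoff in $\mathcal C_j$, independent of $R$ and $\delta$, equal to $1$ near $\nu\otimes\nu$. We take it $0$-homogeneous in case (a), and compactly supported in $\{\lambda_1>1/2\}$ in case (b). Let $\zeta_2\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. Set
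\[
f_j(M)=\zeta_1(M)\,\zeta_2(X_1(M))\,e(X(M))\,\tr M.
\]
This function vanishes in a neighborhood of $0$ independent of $j$. It is smooth: in case (a) we have $X_1>0$, which corresponds to $w>0$, where $e$ is smooth. In case (a), $X$ is independent of $R$, and $|M|^k|D^kX|$ is bounded on the support of $f_j$ for each $k$. So in both cases we can arrange that
\[
|M|^{k-1}|D^kf_j(M)|\le2^{-j}\qquad\text{for }0\le k\le j.
\]
Then $F=\tr+\sum_{j\ge2}f_j$ satisfies (H1) and (H2), and $|M||D^2F(M)|$ is bounded. In case (a), $X_1(tM)\to0$ as $t\to\infty$, so each $f_j(tM)/t$ converges. Hence $F(tM)/t$ converges.

\emph{Conclusion.} In $B_1\cap\{w>0\}$ we have $F(D^2u_j)=\Delta u_j/\tr N=u_j^\gamma$. At a zero of $u_j$, a test function from above has nonnegative Hessian. A test function from below has zero gradient and nonpositive Hessian, because $u_j$ is $C^1$ and vanishes on one side of a $C^1$ curve. Thus $u_j$ solves \eqref{problem}. Since $F(m\,\nu\otimes\nu)=m(1+O(2^{-j}))$, the proof of Proposition \ref{hprop}(3) shows that the profile $h_\nu$ of $F$ satisfies $h_\nu^{-1}(h(t))=t(1+O(2^{-j}))$. So $u_j$ is $O(2^{-j})$-flat in the direction $\nu$.

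Let $g_j(s)$ and $g^0(s)$, with $s=x\cdot\nu^\perp$, describe the free boundary and the circle $r=R$ as graphs in the direction $\nu$. In case (a),
\[
g_j-g^0=\delta\,(s^2+g_j^2)^{j+5/2}=\delta\,|s|^{2j+5}\big(1+(g_j/s)^2\big)^{j+5/2},\qquad g_j(0)=0.
\]
If $g_j$ were smooth near $0$, then $|s|^{2j+5}$ would be smooth, which it is not. In case (b), $g_j=g^0+\delta^{j+4}\sin(s/\delta)$. Its $C^{j+5}$ norm exceeds $A_{j+5}$ when $\delta$ is small enough.
\end{proof}

\end{document}
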